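\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{thmgroup}{Theorem \ref{group}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation and definitions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iE}{\mathcal{E}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\def\phi{\varphi}

\begin{document}
\title{Sets which are larger than every nullset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a set $B$ \emph{larger} than $A$ if there are partitions $B=B_1\cup B_2$, $A=A_1\cup A_2$ and gauge functions $g_1,g_2$ with $\iH^{g_i}(B_i)=1$ and $\iH^{g_i}(A_i)=0$. M\'ath\'e proved that Borel nullsets of the second category in $\R$ are larger than all nullsets. We find the exact condition: an analytic set in $\R^d$ is larger than all nullsets if and only if it has finite measure and is not contained in an $F_\sigma$ nullset. There is a corresponding criterion with an arbitrary Hausdorff measure in place of Lebesgue measure.

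If general translation invariant measures are allowed, then the two measures and the partition of $B$ can be chosen independently of $A$. This holds in every locally compact Polish group, and it is impossible with Hausdorff measures.

We also show that a $\sigma$-compact set in $\R^d$ which is a union of finitely many measured sets is a union of at most two.
\end{abstract}

\section{Introduction and main results}

A Borel set is called \emph{measured} if it has positive and $\sigma$-finite measure with respect to some translation invariant Borel measure. The first sets without this property were constructed by D.~G.~Larman \cite{larman} and R.~O.~Davies \cite{davies}. M.~Elekes and T.~Keleti \cite{EK} proved that the set of Liouville numbers is another example, and asked whether it is at least a finite union of measured sets.

A.~M\'ath\'e \cite{mathe} answered this by proving much more. Let us say that $B$ is \emph{larger than} $A$ if there are Borel partitions $B=B_1\cup B_2$, $A=A_1\cup A_2$ and gauge functions $g_1,g_2$ such that
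$$\iH^{g_i}(B_i)=1,\qquad \iH^{g_i}(A_i)=0\qquad(i=1,2).$$
His main theorem \cite[Theorem 2.6]{mathe} says that an analytic nullset of the second category in $\R$ is larger than every analytic nullset, including itself. We know of no later improvement.

In Section~\ref{s3} we replace the category assumption by a necessary and sufficient condition.

\begin{thmmain}
An analytic set $B\subset\R^d$ is larger than every Lebesgue nullset if and only if it has finite Lebesgue measure and is not contained in an $F_\sigma$ nullset.

If $B$ is contained in an $F_\sigma$ nullset, then there is a compact nullset which cannot be covered even by countably many sets $A_i$ such that $\iH^{g_i}(A_i)=0$ and $\iH^{g_i}(B)>0$ for some gauge functions $g_i$.
\end{thmmain}

Since $F_\sigma$ nullsets are meagre, this contains M\'ath\'e's theorem. It also applies to many nowhere dense sets, such as dense $G_\delta$ subsets of a Cantor set all of whose portions have positive measure.

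We treat every Hausdorff measure $\iH^h$ at the same time. An analytic $\iH^h$-null set which is not contained in an $F_\sigma$ set of $\iH^h$-measure zero is larger than all $\iH^h$-null sets. This condition holds precisely when the set has arbitrarily small subsets with the same property (Theorem~\ref{gauge}). For example, the Liouville numbers in the middle-third Cantor set form a set of dimension zero which is larger than every set of dimension less than $\log 2/\log 3$.

In these statements the gauge functions have to depend on $A$. In Section~\ref{s4} we show that with general translation invariant measures the quantifiers can be exchanged.

\begin{thmgroup}
Let $G$ be a locally compact Polish group and let $B\subset G$ be a Borel Haar nullset which is not contained in an $F_\sigma$ Haar nullset. Then there are a Borel partition $B=B_1\cup B_2$ and translation invariant Borel measures $\mu_1,\mu_2$ with $\mu_1(B_1)=\mu_2(B_2)=1$ and with the following property. A Borel set $A\subset G$ is Haar null if and only if it has a Borel partition $A=A_1\cup A_2$ with $\mu_1(A_1)=\mu_2(A_2)=0$.
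\end{thmgroup}

Invariance is two-sided here, and $G$ need not be unimodular. This theorem also has a converse (Corollary~\ref{groupiff}).

Finally, Section~\ref{s5} explains why the number of pieces is two. A finite union of sets measured by Hausdorff measures is always a union of at most two such sets. The same holds for general measured sets provided that the union is $\sigma$-compact. We do not know whether this last assumption can be dropped.

The idea of using two measures which are small on alternating ranges of scales is M\'ath\'e's. Instead of constructing Cantor sets as he does, we alternate in the space of probability measures, where everything else we need is a typical property. These tools are collected in Section~\ref{s2}. The link with $F_\sigma$ nullsets is a theorem of S.~Solecki \cite{solecki}.

\begin{notation}
Throughout, $G$ is a locally compact Polish group with a compatible left invariant metric and a left Haar measure $\lambda$. On $\R^d$ these are the Euclidean metric and Lebesgue measure. A \emph{translation} is a map $\gamma\colon x\mapsto axb^{-1}$, which we identify with $(a,b)\in G\times G$. We fix compact sets $C_1\subset C_2\subset\cdots$ with union $G\times G$ such that $C_1$ contains the identity.

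The diameter of $U$ is $|U|$. Gauge functions $g\colon[0,\infty)\to[0,\infty)$ are non-decreasing, right continuous, and vanish exactly at $0$; the corresponding Hausdorff (outer) measure is $\iH^g$. A \emph{Borel partition} of an arbitrary set $E$ consists of $E\cap S$ and $E\setminus S$, where $S$ is Borel. A \emph{portion} of a set is a non-empty relatively open subset. We write $\iE(\mu)$ for the $\sigma$-ideal of sets contained in an $F_\sigma$ set of $\mu$-measure zero.

For a compact set $F$, let $P(F)$ be the compact metrisable space of Borel probability measures on $F$ with the weak topology. For a finite Borel measure $\nu$ on $G$ put
$$g_\nu(r)=\sup\{\nu(E): |E|\le r\},\qquad \nu^*(E)=\sup\sum_{b=1}^s\nu(\gamma_bE_b),$$
where the second supremum is over all finite partitions $E=E_1\cup\dots\cup E_s$ into Borel sets and all translations $\gamma_b$. Thus $\nu^*$ is the least translation invariant Borel measure with $\nu^*\ge\nu$, and $\nu^*(E)=0$ if and only if $\nu(\gamma E)=0$ for every $\gamma$.
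\end{notation}

\section{Typical measures and alternating scales}\label{s2}

In this section $\mu$ stands either for $\lambda$ on a non-discrete group $G$, or for a Hausdorff measure $\iH^h$ on $G=\R^d$.

Solecki's theorem \cite{solecki} states that if an analytic set in a Polish space cannot be covered by countably many members of a given family of closed sets, then it has a $G_\delta$ subset which cannot be so covered. We use it in the following form.

\begin{lemma}\label{core}
Let $B\notin\iE(\mu)$ be analytic and let $k$ be a gauge function. Then there are a non-empty compact perfect set $F$, all of whose portions have positive $\mu$-measure, and a dense $G_\delta$ subset $Y$ of $F$ such that $Y\subset B$, $\iH^k(Y)=0$ and $Y\notin\iE(\mu)$.
\end{lemma}

\begin{proof}
Take a $G_\delta$ set $Y_0\subset B$ with $Y_0\notin\iE(\mu)$, and remove all of its portions which belong to $\iE(\mu)$. The removed part is in $\iE(\mu)$ by the Lindel\"of property. So what remains is a non-empty $G_\delta$ set with no portion in $\iE(\mu)$. Let $Y_1$ be a portion of it with compact closure $F$. Each portion of $F$ contains the closure of a portion of $Y_1$, so it has positive measure. Points are $\mu$-null, hence $F$ is perfect.

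Cover a countable dense subset of $Y_1$ by a $G_\delta$ set of $\iH^k$-measure zero, and let $Y$ be its intersection with $Y_1$. By Baire's theorem every $F_\sigma$ superset of $Y$ contains a portion of $F$.
\end{proof}

\begin{lemma}\label{usc}
Let $F\subset G$ be compact. The function $(\nu,r)\mapsto g_\nu(r)$ is upper semicontinuous on $P(F)\times[0,\infty)$. If $\nu\in P(F)$ has no atoms, then $g_\nu$ is a gauge function and $\iH^{g_\nu}\ge\nu$.
\end{lemma}

\begin{proof}
Let $\nu_n\to\nu$ and $r_n\to r$, and let $E_n\subset F$ be non-empty compact sets with $|E_n|\le r_n$. Along a subsequence, $E_n$ converges in the Hausdorff metric to a compact set $E$ with $|E|\le r$. Then $\limsup\nu_n(E_n)$ is at most the $\nu$-measure of any closed neighbourhood of $E$, hence at most $\nu(E)\le g_\nu(r)$. This proves semicontinuity, and with it the right continuity of $g_\nu$. The other statements follow from the definitions.
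\end{proof}

The next lemma is an analogue, for measures, of results on typical compact sets in \cite{BM} and \cite{CDM}.

\begin{lemma}\label{typical}
Let $F\subset G$ be non-empty, compact and perfect, and let $Y$ be a dense $G_\delta$ subset of $F$. A typical $\nu\in P(F)$ has no atoms and admits a compact set $K\subset Y$ with
$$0<\iH^{g_\nu}(K)\le 2,\qquad 0<\nu^*(K)\le 2.$$
\end{lemma}

\begin{proof}
If $V$ is dense and open in $F$, then $\{\nu:\nu(V)>1-\eps\}$ is dense and open. So $\nu(Y)=1$ for a typical $\nu$.

Let $O_j$ be the set of those $\nu$ for which there are $N>j$ and portions $U_1,\dots,U_N$ of $F$ such that
\begin{enumerate}[(a)]
\item $\nu(U_a)>(1-\eta)/N$ for every $a$, where $\eta=2^{-j-1}/N$;
\item $|\gamma U_a|<\min(1/j,\operatorname{dist}(U_b,U_c))$ for all $\gamma\in C_j$, all $a$ and all $b\ne c$.
\end{enumerate}
The set $O_j$ is open. As $C_j$ is compact, $O_j$ contains the uniform measure on any finite subset of $F$ with more than $j$ points. These measures are dense because $F$ is perfect. Note that (a) implies
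\begin{equation}\label{one}
\nu(E)\le 1-\frac{(N-1)(1-\eta)}{N}\le\frac2N\quad\text{if $E$ meets at most one of the sets $U_a$.}
\end{equation}

Suppose that $\nu(Y)=1$ and $\nu\in\bigcap_jO_j$. By \eqref{one}, $\nu$ has no atoms. The union of the sets $U_a$ belonging to $j$ has measure greater than $1-2^{-j-1}$. So there is a compact set $K\subset Y$ with $\nu(K)>0$ which lies in each of these unions. The two lower bounds follow. By (b) and \eqref{one} we have $g_\nu(|U_a|)\le 2/N$, which gives $\iH^{g_\nu}(K)\le2$.

It remains to show that $\sum_{b=1}^s\nu(\gamma_bE_b)\le2$ for disjoint Borel sets $E_b\subset K$ and translations $\gamma_b$. By inner regularity we may assume that the $E_b$ are compact. If $j$ is large, then every $\gamma_b$ is in $C_j$ and every $U_a$ meets at most one $E_b$. As $\nu(\gamma_bU_a)\le2/N$ by (b) and \eqref{one}, the sum is at most $2$.
\end{proof}

We now put the alternation of scales in \cite[Proposition 2.3]{mathe} into an abstract form. Here and below, $j\equiv i$ means that $j$ and $i$ have the same parity.

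\begin{lemma}\label{alternate}
Let $Z$ be a non-empty complete metric space, let $D\subset Z$ be dense and $R\subset Z$ residual. Let $\phi^j_{m,n}\colon Z\to[0,\infty)$ be given for $j\ge1$ and $0\le m<n$. Assume that at every $z\in D$ all these functions are upper semicontinuous and
$$\lim_{m\to\infty}\ \sup_{n>m}\phi^j_{m,n}(z)=0\qquad(j\ge1).$$
Then there are $z_1,z_2\in R$ and integers $n_0<n_1<\cdots$ such that
$$\phi^j_{n_{j-1},n_j}(z_i)<2^{-j}\quad\text{whenever }j\equiv i.$$
\end{lemma}

\begin{proof}
Take dense open sets $O_1\supset O_2\supset\cdots$ with $\bigcap_jO_j\subset R$, and put $V_{-1}=V_0=Z$. We choose points $w_j$, integers $n_j$ and open sets $V_j$ in the order
$$w_1,\ n_0,\ w_2,\ n_1,\ V_1,\ w_3,\ n_2,\ V_2,\ \dots$$
Let $w_j$ be any point of $D\cap V_{j-2}\cap O_j$. Let $n_{j-1}$ exceed the earlier integers and be so large that $\phi^j_{n_{j-1},n}(w_j)<2^{-j}$ for all $n>n_{j-1}$. Once $n_j$ is known, semicontinuity gives an open neighbourhood $V_j$ of $w_j$ on which $\phi^j_{n_{j-1},n_j}<2^{-j}$. We may require that $|V_j|<2^{-j}$ and $\overline{V_j}\subset V_{j-2}\cap O_j$. Now let $z_i$ be the unique point of $\bigcap_{j\equiv i}V_j$.
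\end{proof}

Our partitions will be obtained as in \cite[Lemma 2.2]{mathe}.

\begin{lemma}\label{glue}
Let $\mu_1,\mu_2$ be Borel measures, and suppose that $B\subset N_1\cup N_2$, where $N_i$ is Borel and $\mu_i(N_i)=0$. If $K_1,K_2\subset B$ are compact, then $B$ has a Borel partition $B_1\cup B_2$ with $\mu_i(B_i)=\mu_i(K_i)$.
\end{lemma}

\begin{proof}
The sets $K_i'=K_i\setminus N_i\subset N_{3-i}\setminus N_i$ are disjoint. Let $S=K_1'\cup(N_1\setminus K_2')$, $B_1=B\cap S$ and $B_2=B\setminus S$. Then $K_i'\subset B_i\subset K_i'\cup N_i$.
\end{proof}

The last two statements of this section serve the converse directions. The first is a simple case of the argument in \cite[Lemma 3.1]{mathe}.

\begin{lemma}\label{fubini}
Let $\mu_1,\mu_2$ be translation invariant Borel measures on $G$, and let $K_i$ be compact with $0<\mu_i(K_i)<\infty$. Then $K_1K_2$ cannot be covered by Borel sets $N_1,N_2$ with $\mu_i(N_i)=0$.
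\end{lemma}

\begin{proof}
We have $\mu_1(N_1y^{-1})=\mu_2(x^{-1}N_2)=0$ for all $x,y$. By Fubini's theorem, $xy\notin N_1\cup N_2$ for almost every $(x,y)\in K_1\times K_2$.
\end{proof}

The second rests on a familiar estimate from the theory of strong measure zero sets; compare \cite{pawlikowski}.

\begin{prop}\label{converse}
For every $B\in\iE(\mu)$ there is a gauge function $k$ with the following property. If $B'\subset B$ and $\iH^k(B')=0$, then $\mu(B'B)=0$. Consequently, there is a Borel set $A$ with $\mu(A)=0$ such that, whenever $\mu_1,\mu_2$ are translation invariant Borel measures, each positive and finite on some compact subset of $B'$, there is no Borel partition of $A$ with $\mu_i(A_i)=0$.
\end{prop}

\begin{proof}
Let $\theta$ be outer Haar measure if $\mu=\lambda$. If $\mu=\iH^h$, let $\theta(E)$ be the infimum of $\sum_l h(|U_l|)$ over all countable covers of $E$. In both cases $\theta$ is a left invariant outer measure with the same nullsets as $\mu$, and a nullset has open supersets of arbitrarily small $\theta$-measure.

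Cover $B$ by compact nullsets $F_1\subset F_2\subset\cdots$. Choose $\delta_1>\delta_2>\dots\to0$ such that $\theta(D_jF_j)\le2^{-j}$, where $D_j$ is the closed ball of radius $\delta_j$ around the identity. Let $k$ be a gauge function with $k(\delta_{j+1})=2^{-j}$ for all $j$.

Suppose that $\delta_{j+1}<|V|\le\delta_j$ and $j\ge m$. Then $V\subset vD_j$ for any $v\in V$, so
$$\theta(VF_m)\le\theta(D_jF_j)\le k(|V|).$$
If $V$ is a single point, then $\theta(VF_m)=0$. Summing over fine covers of $B'$ gives $\theta(B'F_m)\le\iH^k(B')=0$ for every $m$. Hence $\mu(B'B)=0$. By Lemma~\ref{fubini}, any Borel $\mu$-null set $A\supset B'B$ has the stated property.
\end{proof}

\section{Comparing sets by Hausdorff measures}\label{s3}

We use Frostman's lemma for general gauge functions \cite[Lemma 3.1.1]{BP}: if $E\subset\R^d$ is compact and $\iH^h(E)>0$, then there are $\nu\in P(E)$ and $C<\infty$ with $g_\nu\le Ch$.

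\begin{prop}\label{twogauges}
Let $h$ be a gauge function, let $B\subset\R^d$ be analytic with $B\notin\iE(\iH^h)$, and let $\iH^h(A)=0$. Then there are gauge functions $g_i$, compact sets $K_i\subset B$ and Borel sets $N_i$ such that
$$0<\iH^{g_i}(K_i)<\infty,\qquad\iH^{g_i}(N_i)=0\quad(i=1,2),\qquad A\subset N_1\cup N_2.$$
\end{prop}

The set $B$ itself may carry no Frostman measure for $h$, but its closure carries many. We find two measures on $B$ which imitate these on complementary parts of a fixed cover of $A$.

\begin{proof}
Let $F$ and $Y$ be given by Lemma~\ref{core} for $\mu=\iH^h$, and let $R\subset P(F)$ be the residual set given by Lemma~\ref{typical}. Put
$$D=\{\nu\in P(F): g_\nu\le Ch\text{ for some }C<\infty\}.$$
By Frostman's lemma every portion of $F$ carries a member of $D$, so all point masses on $F$ lie in the closure of $D$. Since $D$ is convex, it is dense in $P(F)$.

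Choose closed sets $U_l$ such that $\sum_lh(|U_l|)<\infty$ and each point of $A$ lies in infinitely many of them. In particular $|U_l|\to0$. Define, independently of $j$,
$$\phi^j_{m,n}(\nu)=\sum_{m<l\le n}g_\nu(|U_l|).$$
These functions are upper semicontinuous by Lemma~\ref{usc}. For $\nu\in D$ they are bounded by $C\sum_{l>m}h(|U_l|)$, which tends to $0$. Lemma~\ref{alternate} gives $\nu_1,\nu_2\in R$ and a sequence $(n_j)$. Writing $g_i=g_{\nu_i}$, we have
$$\sum_{l\in L_i}g_i(|U_l|)<\infty,\qquad\text{where }L_i=\bigcup_{j\equiv i}\{n_{j-1}+1,\dots,n_j\}.$$
Let $N_i$ consist of the points which lie in $U_l$ for infinitely many $l\in L_i$. Then $\iH^{g_i}(N_i)=0$. As $L_1\cup L_2$ contains all large integers, $A\subset N_1\cup N_2$. The sets $K_i\subset Y\subset B$ are provided by Lemma~\ref{typical}.
\end{proof}

\begin{theorem}\label{gauge}
Let $h$ be a gauge function and let $B\subset\R^d$ be analytic with $\iH^h(B)=0$. The following are equivalent.
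\begin{enumerate}[(i)]
\item $B$ is not contained in an $F_\sigma$ set of $\iH^h$-measure zero.
\item For every gauge function $k$ there is an analytic set $B'\subset B$ with $\iH^k(B')=0$ which is larger than every $\iH^h$-null set.
\end{enumerate}
If they hold, then $B$ itself is larger than every $\iH^h$-null set.
\end{theorem}

\begin{proof}
Assume (i) and let $\iH^h(A)=0$. Apply Proposition~\ref{twogauges} with $A\cup B$ in place of $A$. Partition $B$ by Lemma~\ref{glue}, and let $A_1=A\cap N_1$, $A_2=A\setminus N_1$. After multiplying the $g_i$ by constants, we see that $B$ is larger than $A$. This proves the last statement. Applying it to the set $Y$ of Lemma~\ref{core}, we obtain (ii).

An analytic set of $\iH^g$-measure $1$ contains a compact set of positive measure. So if (i) fails, then (ii) fails for the gauge function of Proposition~\ref{converse}.
\end{proof}

For Lebesgue measure there is no need to pass to small subsets.

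\begin{theorem}\label{main}
An analytic set $B\subset\R^d$ is larger than every Lebesgue nullset if and only if it has finite Lebesgue measure and is not contained in an $F_\sigma$ nullset.

If $B$ is contained in an $F_\sigma$ nullset, then there is a compact nullset which cannot be covered even by countably many sets $A_i$ such that $\iH^{g_i}(A_i)=0$ and $\iH^{g_i}(B)>0$ for some gauge functions $g_i$.
\end{theorem}

\begin{proof}
If $\lambda(B)=0$ and $B\notin\iE(\lambda)$, use Theorem~\ref{gauge} with $h(r)=r^d$. If $0<\lambda(B)<\infty$, cut $B$ by a hyperplane into two parts of positive measure and let the $g_i$ be constant multiples of $r^d$.

If $\iH^g$ is not identically zero, then $\liminf_{r\to0}g(r)/r^d>0$, so $\lambda\le C\iH^g$ for some $C$. Therefore a set which is larger than some set has finite Lebesgue measure.

It remains to prove the second statement. Cover $B$ by compact nullsets $F_1\subset F_2\subset\cdots$, and let $N(m,n)$ be the number of half-open dyadic cubes of side $2^{-n}$ which meet $F_m$. For fixed $m$ we have $2^{-dn}N(m,n)\to0$. Choose even integers $0<s_1<s_2<\cdots$ such that $N(m,n)\le2^{d(n-m)}$ for $n\ge s_m$. Let $\kappa(n)$ be the number of those $m$ for which $s_m\le n$. Then
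\begin{equation}\label{count}
N(m,n)\le N(\kappa(n),n)\le2^{d(n-\kappa(n))}\qquad(n\ge s_m).
\end{equation}
Let $A=E^d$, where
$$E=\Big\{\sum_{n=1}^\infty\eps_n2^{-n}:\ \eps_n\in\{0,1\},\ \eps_{s_m}=0\text{ for every }m\Big\}.$$
This is a compact nullset. Let $\tau$ be the probability measure on $A$ for which the unrestricted digits are independent and uniform. It has no atoms, and each dyadic cube of side $2^{-n}$ has $\tau$-measure at most $2^{-d(n-\kappa(n))}$.

Suppose that $\iH^g(B)>0$. Then $\iH^g(F_m)>0$ for some $m$, so there is $c>0$ such that $N(m,n)\,g(\sqrt d\,2^{-n})\ge c$ for all large $n$. By \eqref{count}, $\tau(Q)\le g(|Q|)/c$ for all small dyadic cubes $Q$. A bounded set $U$ of positive diameter is covered by a number of dyadic cubes of diameter at most $|U|$, this number depending only on $d$. Hence $\tau\le C\iH^g$ for some $C$. Thus all sets $A_i$ as in the statement are $\tau$-null, and countably many of them cannot cover $A$.
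\end{proof}

\begin{cor}
Let $B\subset\R^d$ be Borel. Assume that $B\notin\iE(\lambda)$, or that $\iH^h(B)=0$ and $B\notin\iE(\iH^h)$ for some gauge function $h$. Then $B$ is a disjoint union of two sets measured by Hausdorff measures.
\end{cor}

\begin{proof}
If $\lambda(B)>0$, cut $B$ into two parts of positive measure. Otherwise Theorem~\ref{gauge} applies.
\end{proof}

The Liouville numbers form a dense $G_\delta$ subset of the middle-third Cantor set, because the rationals are dense in it. This justifies the example in the introduction.

\begin{remark}
The small subsets in Theorem~\ref{gauge}(ii) are needed for $h(r)=r^s$, $0<s<1$, on the line. Take sets $S_1,S_2$ of positive integers whose counting functions satisfy $\max(\kappa_1(n),\kappa_2(n))\ge sn$ for all $n$, while $\liminf(\kappa_i(n)-sn)=-\infty$ for $i=1,2$. The compact sets $K_i=\{\sum_{n\in S_i}\eps_n2^{-n}:\eps_n\in\{0,1\}\}$ are $\iH^h$-null. If $g_i(2^{-n})=2^{-\kappa_i(n)}$, then $0<\iH^{g_i}(K_i)<\infty$ and $\min(g_1,g_2)\le2h$ near $0$. By \cite[Lemma 2.1]{mathe} and Lemma~\ref{glue}, the compact set $K_1\cup K_2$ is larger than every $\iH^h$-null set.
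\end{remark}

\begin{remark}
Proposition~\ref{twogauges} and Lemma~\ref{fubini} show that if $B$ is analytic and $\iH^h(B+B)=0$, then $B\in\iE(\iH^h)$. In particular, every analytic $\iH^h$-null subgroup of $\R^d$ lies in an $F_\sigma$ set of $\iH^h$-measure zero. For Lebesgue measure on $\R$ this is a theorem of M.~Laczkovich \cite{laczkovich}.
\end{remark}

\section{One pair of measures for all nullsets}\label{s4}

Let $G$ be non-discrete. Around any point, all but countably many spheres are Haar null. Fix an open ball $W$ with compact closure and null boundary.

We need finite partitions $\iP_0=\{W\},\iP_1,\iP_2,\dots$ of $W$ into Borel cells, each partition refining the previous one. The cells of $\iP_n$, $n\ge1$, should have diameter at most $2^{-n}$, and every cell $Q$ should satisfy $O\subset Q\subset\overline O$ for some non-empty open set $O$ with null boundary. To subdivide such a cell, cover $\overline O$ by finitely many small open balls $U_1,U_2,\dots$ with null boundaries and put $O_a=(O\cap U_a)\setminus\bigcup_{b<a}\overline{U_b}$. These disjoint open sets have null boundaries. Their union has full measure in $O$, so it is dense in $O$. Assign each point of $Q$ to the first $a$ for which it lies in $\overline{O_a}$.

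Thus all cells have positive measure and null boundary. For a finite Borel measure $\sigma$ and $m<n$ let
$$\Delta_{m,n}(\sigma)=\sum_{Q\in\iP_n}\Big|\sigma(Q)-\frac{\lambda(Q)}{\lambda(\hat Q)}\,\sigma(\hat Q)\Big|,$$
where $\hat Q$ is the cell of $\iP_m$ containing $Q$.

The following lemma is related to T.~Bartoszy\'nski's decomposition of a nullset into two small sets \cite{bartoszynski}. For us it is essential that the scales are prescribed before the nullset is given. The proof uses the standard device of factoring a martingale into its odd and even steps.

\begin{lemma}\label{martingale}
Let $n_0<n_1<\cdots$ and let $A\subset W$ be a Borel Haar nullset. There is a Borel partition $A=A_1\cup A_2$ such that, for $i=1,2$, we have $\sigma(A_i)=0$ for every finite Borel measure $\sigma$ with
$$\sum_{j\equiv i}\Delta_{n_{j-1},n_j}(\sigma)<\infty.$$
\end{lemma}

\begin{proof}
Take open sets $V_l\supset A$ with $\lambda(V_l)<2^{-l}$, and let $f=1+\sum_l\chi_{V_l}$. For $x\in W$ let $Q_j(x)$ be the cell of $\iP_{n_j}$ containing $x$, and let $f_j(x)\in[1,\infty)$ be the $\lambda$-average of $f$ over it. If $x\in A$, then $Q_j(x)\subset V_1\cap\dots\cap V_l$ for large $j$, so $f_j(x)\to\infty$. Put
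$$M^i_J=\prod_{1\le j\le J,\ j\equiv i}\frac{f_j}{f_{j-1}}.$$
Let $A_1$ be the set of points of $A$ at which $(M^1_J)_J$ is unbounded. Since $M^1_JM^2_J=f_J/f_0$, the sequence $(M^2_J)_J$ is unbounded at every point of $A_2=A\setminus A_1$.

Fix $i$ and $\sigma$ as in the statement. The functions
$$u_j(x)=\frac{\lambda(Q_j(x))}{\lambda(Q_{j-1}(x))}\cdot\frac{\sigma(Q_{j-1}(x))}{\sigma(Q_j(x))}$$
are defined and positive $\sigma$-almost everywhere on $W$, and $\int_W|1-u_j|\,d\sigma\le\Delta_{n_{j-1},n_j}(\sigma)$. Therefore $\prod_{j\equiv i}u_j$ converges to a positive limit almost everywhere. On the other hand, for every $T\in\iP_{n_{j-1}}$,
$$\int_T\frac{f_j}{f_{j-1}}\,u_j\,d\sigma\le\sigma(T)\sum_{Q\in\iP_{n_j},\ Q\subset T}\frac{\int_Qf\,d\lambda}{\int_Tf\,d\lambda}=\sigma(T).$$
So $M^i_J\prod_{j\le J,\,j\equiv i}u_j$ is a non-negative supermartingale with respect to $\sigma|_W$ and the partitions $\iP_{n_J}$. In particular, it is almost everywhere bounded in $J$. Then the same holds for $M^i_J$, and $\sigma(A_i)=0$.
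\end{proof}

\begin{theorem}\label{group}
Let $G$ be a locally compact Polish group and let $B\subset G$ be a Borel Haar nullset which is not contained in an $F_\sigma$ Haar nullset. Then there are a Borel partition $B=B_1\cup B_2$ and translation invariant Borel measures $\mu_1,\mu_2$ with $\mu_1(B_1)=\mu_2(B_2)=1$ and with the following property. A Borel set $A\subset G$ is Haar null if and only if it has a Borel partition $A=A_1\cup A_2$ with $\mu_1(A_1)=\mu_2(A_2)=0$.
\end{theorem}

\begin{proof}
As $B$ is a non-empty nullset, $G$ is not discrete. Take $F$ and $Y$ from Lemma~\ref{core} with $\mu=\lambda$, and the residual set $R\subset P(F)$ from Lemma~\ref{typical}. The set $D$ of absolutely continuous measures is dense in $P(F)$, because every portion of $F$ has positive measure. Write $\nu^\gamma(E)=\nu(\gamma E)$ and define
$$\phi^j_{m,n}(\nu)=\sup_{\gamma\in C_j}\Delta_{m,n}(\nu^\gamma).$$

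Let us check the conditions of Lemma~\ref{alternate} at $\nu\in D$. If $\nu_l\to\nu$ and $\gamma_l\to\gamma$, then $\nu_l^{\gamma_l}\to\nu^\gamma$ weakly. The limit is absolutely continuous and the cells have null boundaries, so $\Delta_{m,n}(\nu_l^{\gamma_l})\to\Delta_{m,n}(\nu^\gamma)$. Since $C_j$ is compact, $\phi^j_{m,n}$ is upper semicontinuous at $\nu$.

Next, let $p_\gamma\in L^1(W,\lambda)$ be the density of $\nu^\gamma|_W$. Left and right translations act continuously on $L^1(G)$, so $\{p_\gamma:\gamma\in C_j\}$ is compact in norm. If $\mathbb E_n$ denotes averaging over the cells of $\iP_n$, then
$$\Delta_{m,n}(\nu^\gamma)=\norm{\mathbb E_np_\gamma-\mathbb E_mp_\gamma}_1.$$
The contractions $\mathbb E_n$ converge strongly to the identity, hence uniformly on compact sets. Thus $\sup_{n>m}\phi^j_{m,n}(\nu)\to0$ as $m\to\infty$.

Lemma~\ref{alternate} now gives $\nu_1,\nu_2\in R$ and $(n_j)$. Each translation $\gamma$ lies in $C_j$ for all large $j$, so
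$$\sum_{j\equiv i}\Delta_{n_{j-1},n_j}(\nu_i^\gamma)<\infty\qquad(i=1,2).$$
Let $K_i\subset B$ be compact with $0<\nu_i^*(K_i)<\infty$, and put $\mu_i=\nu_i^*/\nu_i^*(K_i)$. By Lemma~\ref{martingale}, every Borel nullset $A\subset W$ has a Borel partition with $\nu_i(\gamma A_i)=0$ for all $\gamma$, that is, with $\mu_i(A_i)=0$. Countably many translates of $W$ cover $G$, so the same is true of every Borel nullset in $G$. In particular it is true of $B$, and Lemma~\ref{glue} gives a partition with $\mu_i(B_i)=1$.

Conversely, suppose that $\mu_i(A_i)=0$. By Fubini's theorem,
$$0=\int\nu_i(aA_i)\,d\lambda(a)=\int\lambda(xA_i^{-1})\,d\nu_i(x)=\lambda(A_i^{-1}),$$
so $A_i$ is Haar null.
\end{proof}

\begin{cor}\label{groupiff}
A Borel Haar nullset $B\subset G$ lies in no $F_\sigma$ Haar nullset if and only if, for every gauge function $k$, some Borel set $B'\subset B$ with $\iH^k(B')=0$ satisfies the conclusion of Theorem~\ref{group}.
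\end{cor}

\begin{proof}
If $B\notin\iE(\lambda)$, apply the theorem to the set $Y$ of Lemma~\ref{core}. If $B\in\iE(\lambda)$, use Proposition~\ref{converse}.
\end{proof}

\begin{remark}
For $G=\R^d$, the measures in Theorem~\ref{group} can never both be Hausdorff measures. Otherwise choose compact sets $K_i\subset B_i$ with $\mu_i(K_i)>0$. The compact nullset which Theorem~\ref{main} associates with $K_1\cup K_2$ would have no partition of the required kind.

Note also that, by Lemma~\ref{glue}, the compact set $K_1\cup K_2$ from the proof of Theorem~\ref{group} satisfies the conclusion of that theorem. So the small subsets in Corollary~\ref{groupiff} cannot be dispensed with.
\end{remark}

\section{Finite unions of measured sets}\label{s5}

In this section we work in $\R^d$. For Hausdorff measures the reduction to two pieces follows quickly from the method of \cite[Lemmas 2.1 and 2.2]{mathe}. As there, we use the theorem that a Borel set in $\R^d$ of positive $\iH^g$-measure has a compact subset of positive finite $\iH^g$-measure (see \cite{howroyd} and \cite[Chapter 2]{rogers}).

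\begin{theorem}
If $B\subset\R^d$ is a union of finitely many Borel sets measured by Hausdorff measures, then $B$ is measured by a Hausdorff measure or is a disjoint union of two such sets.
\end{theorem}

\begin{proof}
Let $B=B_1\cup\dots\cup B_n$, where $\iH^{g_i}$ is positive and $\sigma$-finite on $B_i$, and let $h_m=\min(g_1,\dots,g_m)$. The measure $\iH^{h_n}$ is $\sigma$-finite on $B$, so we may assume that $\iH^{h_n}(B)=0$. Let $m\ge2$ be minimal with $\iH^{h_m}(B)=0$. Then $B$ has compact subsets of positive finite measure for $\iH^{h_{m-1}}$ and for $\iH^{g_m}$.

Cover $B$ infinitely often by closed sets $U_l$ with $\sum_l h_m(|U_l|)<\infty$, and divide these into two classes according to whether $h_{m-1}(|U_l|)\le g_m(|U_l|)$. The upper limits $N_1,N_2$ of the two classes cover $B$, and $\iH^{h_{m-1}}(N_1)=\iH^{g_m}(N_2)=0$. Apply Lemma~\ref{glue}.
\end{proof}

For general invariant measures we need a substitute for the minimum of gauge functions. We obtain it by duality, as in the Hahn--Banach proof of Frostman's lemma \cite{howroyd}.

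Let $C_c^+$ be the set of non-negative continuous functions with compact support. For $f\in C_c^+$ and a compactly supported finite measure $\nu$ put
$$\norm f_\nu=\sup_{t\in\R^d}\int f(x+t)\,d\nu(x).$$
We say that $(\nu_1,\dots,\nu_m)$ \emph{splits} a compact set $L$ if for every $\eps>0$ there are $f_i\in C_c^+$ with $\sum_if_i\ge1$ on $L$ and $\sum_i\norm{f_i}_{\nu_i}<\eps$.

\begin{lemma}\label{dual}
If $(\nu_1,\dots,\nu_m)$ does not split $L$, then there is a non-zero finite measure $\tau$ on $L$ such that $\norm f_\tau\le\norm f_{\nu_i}$ and $\tau^*\le\nu_i^*$ for all $i$ and all $f\in C_c^+$.
\end{lemma}

\begin{proof}
The functional
$$p(u)=\inf\Big\{\sum_i\norm{f_i}_{\nu_i}:\ f_i\in C_c^+,\ \sum_if_i\ge u\text{ on }L\Big\}$$
is sublinear on $C(L)$, and $p(1)>0$. By the Hahn--Banach theorem there is a linear functional $\Lambda\le p$ with $\Lambda(1)=p(1)$. It is positive, since $p(u)=0$ for $u\le0$. So it is given by a non-zero measure $\tau$ on $L$, and $\int f\,d\tau\le\norm f_{\nu_i}$. Applying this to the translates of $f$ gives the first inequality.

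Let $E$ be compact and let $E_\delta$ be its closed $\delta$-neighbourhood. Then
$$\tau(E)\le\inf_{\delta>0}\,\sup_t\nu_i(E_\delta+t)=\sup_t\nu_i(E+t)\le\nu_i^*(E),$$
where the equality holds because only a compact set of vectors $t$ is relevant. Inner regularity of $\tau$ gives $\tau\le\nu_i^*$, and hence $\tau^*\le\nu_i^*$.
\end{proof}

\begin{theorem}\label{collapse}
If a $\sigma$-compact set $B\subset\R^d$ is a union of finitely many measured Borel sets, then $B$ is measured or is a disjoint union of two measured sets.
\end{theorem}

\begin{proof}
Let $B=B_1\cup\dots\cup B_n$, where $B_i$ is measured by $\mu_i$. Choose compact sets $K_i\subset B_i$ with $0<\mu_i(K_i)<\infty$ and let $\nu_i=\mu_i|_{K_i}$, so that $\nu_i\le\nu_i^*\le\mu_i$. Write $B$ as the union of compact sets $L_1\subset L_2\subset\cdots$, and say that a tuple splits $B$ if it splits every $L_l$.

If $(\nu_1,\dots,\nu_n)$ does not split $B$, then Lemma~\ref{dual} gives a non-zero measure $\tau$ on $B$ with $\tau^*\le\mu_i$ for every $i$. In this case $B$ is measured by $\tau^*$.

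Otherwise let $m$ be minimal such that $(\nu_1,\dots,\nu_m)$ splits $B$. No single $\nu_i$ splits $B$, as $\nu_i(L_l)>0$ for large $l$. So $m\ge2$. Apply Lemma~\ref{dual} to $(\nu_1,\dots,\nu_{m-1})$ and a set $L_l$ which it does not split. We get a non-zero measure $\tau$ with compact support $F\subset B$. Since $\norm{\sum_{i<m}f_i}_\tau\le\sum_{i<m}\norm{f_i}_{\nu_i}$, the pair $(\tau,\nu_m)$ splits $B$. If $\tau$ had an atom, we would have $\sup f\le C\norm f_\tau$ for all $f\in C_c^+$, and $\nu_m$ alone would split $B$. Hence $F$ is perfect.

The measure $\tau^*$ may be useless for measuring, so we replace $\tau$ by a typical measure. For fixed $f\in C_c^+$ the function $\rho\mapsto\norm f_\rho$ is continuous on $P(F)$, because the translates of $f$ are equicontinuous and uniformly bounded. Therefore
$$\{\rho\in P(F):(\rho,\nu_m)\text{ splits }B\}$$
is a $G_\delta$ set. It contains all measures with bounded density with respect to $\tau$, so it is dense. By Lemma~\ref{typical} it contains a measure $\rho$ such that $0<\rho^*(K)<\infty$ for some compact $K\subset F$.

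Choose $f_{1,l},f_{2,l}\in C_c^+$ with $f_{1,l}+f_{2,l}\ge1$ on $L_l$ and $\norm{f_{1,l}}_\rho+\norm{f_{2,l}}_{\nu_m}<2^{-l}$. Let $N_i$ be the set of points at which $f_{i,l}\ge1/2$ for infinitely many $l$. Then $B\subset N_1\cup N_2$. The Borel--Cantelli lemma, applied to each translate, gives $\rho^*(N_1)=\nu_m^*(N_2)=0$. Lemma~\ref{glue}, with the compact sets $K$ and $K_m$, completes the proof.
\end{proof}

We leave open whether some Borel set which is not $\sigma$-compact is a union of three measured sets but not of two.

\end{document}
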